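\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\gibbs}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A Berry--Esseen Theorem for the Sherrington--Kirkpatrick Model at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\hrule
\begin{abstract}
We prove that universality in the Sherrington--Kirkpatrick model holds with an error of order $N^{-1/2}$, uniformly in the temperature and including the ground state. This rate is optimal for environments with a third moment.
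\end{abstract}
\hrule
\bigskip

\section{Introduction}

To a configuration $\sigma\in\Sigma=\{-1,1\}^N$ of $N\ge4$ spins we attach the Hamiltonian
$$H_N(\sigma,\xi)=\sum_{1\le i,j\le N}\xi_{ij}\sigma_i\sigma_j\,,$$
where the environment $(\xi_{ij})$ consists of independent copies of a variable $\xi$ with
\begin{equation}\label{ass}
\E\xi=0\,,\qquad \E\xi^2=1\,.
\end{equation}
For an inverse temperature $\beta>0$ and a field $h\in\R$, the partition function and the averaged free energy are
$$Z_N(\beta,\xi)=2^{-N}\sum_\sigma e^{\frac{\beta}{\sqrt N}H_N(\sigma,\xi)+h\sum_i\sigma_i}\,,\qquad
\alpha_N(\beta,\xi)=\frac1N\,\E\log Z_N(\beta,\xi)\,.$$
The letter $g$ stands for the standard Gaussian environment. The letters $c,C$ denote positive universal constants, which may change from line to line.

\medskip
Guerra and Toninelli \cite{GT} proved that $\alpha_N(\beta,g)$ has a limit $\alpha_\infty(\beta)$, and Talagrand \cite{Tal06} identified it with Parisi's formula. The limit is the same for Bernoulli variables (Talagrand \cite{Tal02}), for variables with a third moment (Carmona and Hu \cite{CH}), and under \eqref{ass} alone (Chatterjee \cite{Cha}). The main theorem of \cite{CH} gives the estimate
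\begin{equation}\label{eq:CH}
|\alpha_N(\beta,\xi)-\alpha_N(\beta,g)|\le 9\,\E|\xi|^3\,\frac{\beta^3}{\sqrt N}\,.
\end{equation}
At low temperature $\alpha_N$ is of order $\beta$, so the relative error allowed by \eqref{eq:CH} grows like $\beta^2$. We remove this loss. Set
$$L_N(\xi)=\E\Big[\xi^2\min\Big(1,\frac{|\xi|}{\sqrt N}\Big)\Big]\,.$$
This quantity tends to $0$ under \eqref{ass}, and it is at most $N^{-\delta/2}\,\E|\xi|^{2+\delta}$ for $0<\delta\le1$.

\begin{thm}\label{thm:free}
Under \eqref{ass}, for all $N$, $\beta$ and $h$,
$$|\alpha_N(\beta,\xi)-\alpha_N(\beta,g)|\le C\beta\,L_N(\xi)\,.$$
Consequently,
$$|\alpha_N(\beta,\xi)-\alpha_N(\beta,g)|\le C\,\E|\xi|^3\,\frac{\min(\beta,\beta^3)}{\sqrt N}\,.$$
\end{thm}

The gain is largest for the ground state energy
$$e_N(\xi)=N^{-3/2}\,\E\max_\sigma H_N(\sigma,\xi)=\lim_{\beta\to\infty}\frac{\alpha_N(\beta,\xi)}{\beta}\,.$$
The difference $e_N(\xi)-e_N(g)$ was known to be $O(N^{-1/6})$ when $\xi$ has a third moment \cite{CH,Cha}. It was known to be $O(N^{-1/4})$ for Bernoulli variables \cite{Tal02}, and more generally when $\E\xi^3=0$ and $\E\xi^4<\infty$ \cite{CH}. (See Sharma \cite{Sha} for extensions of Talagrand's comparison.) To our knowledge these exponents had not been improved.

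\begin{thm}\label{thm:ground}
Under \eqref{ass}, for all $N$,
$$|e_N(\xi)-e_N(g)|\le C\,L_N(\xi)\le C\,\frac{\E|\xi|^3}{\sqrt N}\,.$$
\end{thm}

The third moment bounds have the right dependence on the size, the temperature and the moment simultaneously.

\begin{thm}\label{thm:sharp}
Let $h=0$.

\noindent{\rm (i)} For all $N$, $\beta$ and $2\le\gamma\le\sqrt N$,
\begin{align*}
\sup_\xi\,|\alpha_N(\beta,\xi)-\alpha_N(\beta,g)|&\ge c\,\gamma\,\frac{\min(\beta,\beta^3)}{\sqrt N}\,,\\
\sup_\xi\,|e_N(\xi)-e_N(g)|&\ge \frac{c\,\gamma}{\sqrt N}\,,
\end{align*}
where the suprema run over symmetric laws satisfying \eqref{ass} and $\E|\xi|^3\le\gamma$.

\noindent{\rm (ii)} For every positive sequence $\eta_N\to0$ there is a single symmetric law, satisfying \eqref{ass} and $\E|\xi|^3<\infty$, for which $e_N(\xi)-e_N(g)$ is not $O(\eta_N/\sqrt N)$. The same holds for $\alpha_N(\beta,\cdot)$ at any fixed $\beta$.
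\end{thm}

As in \cite{CH}, we interpolate between the two environments, and the error is a third derivative with respect to one coupling. Earlier proofs bound this derivative pointwise. We bound its expectation, which is essentially the slope of the density of the gap between the free energies of the sectors $\{\sigma_1=\sigma_2\}$ and $\{\sigma_1=-\sigma_2\}$. The Gaussian couplings attached to the sites $1$ and $2$ act through their sums on the first sector and through their differences on the second. Sums and differences are independent, so we can integrate by parts once in each sector, and each integration removes one power of $\beta$.

The proof allows couplings with different laws, and an arbitrary deterministic term or constraint in the Hamiltonian (Proposition~\ref{pro:main}). In Section~\ref{sec:ext} we use this to reduce the error in the Dembo--Montanari--Sen formula \cite{DMS}, for the extremal cuts of a random graph of mean degree $d$, from $O(d^{1/3})$ to $O(1)$.

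\section{Uniform comparison of free energies}

A \emph{bond} is a set $b=\{i,j\}$ of two distinct sites. We write $\sigma_b=\sigma_i\sigma_j$ and $H_J(\sigma)=\sum_bJ_b\sigma_b$. In this section an \emph{environment} is a family $J=(J_b)$ of independent centered variables of variance $1/N$, and $G$ is a Gaussian environment independent of $J$. We put
$$\eps(J)=N\max_b\E|J_b|^3\,,\qquad L(J)=N\max_b\E\big[J_b^2\min(1,|J_b|)\big]\,.$$
Note that $\eps(J)\ge N^{-1/2}$. Given any function $a:\Sigma\to\R$, let
$$f(J)=f_\beta(J)=\frac1\beta\log\sum_\sigma e^{\beta(H_J(\sigma)+a(\sigma))}\,,\qquad
f_\infty(J)=\max_\sigma\,(H_J(\sigma)+a(\sigma))\,,$$
and let $\gibbs{\cdot}$ be the Gibbs average. No constant below depends on $a$.

For a bond $b$ we define the free energies of the two sectors, and their gap, by
$$F_\pm=\frac1\beta\log\sum_{\sigma:\,\sigma_b=\pm1}e^{\beta(H_J(\sigma)-J_b\sigma_b+a(\sigma))}\,,\qquad D_b(J)=F_+-F_-\,.$$
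They do not depend on $J_b$. With $\partial_b=\partial/\partial J_b$ we have
\begin{equation}\label{eq:der}
\begin{gathered}
\partial_bf=\gibbs{\sigma_b}=\tanh\big(\beta(J_b+D_b/2)\big)\,,\\
\partial_b^2f=\beta(1-\gibbs{\sigma_b}^2)\,,\qquad |\partial_b^3f|\le2\beta\,\partial_b^2f\le2\beta^2\,.
\end{gathered}
\end{equation}
If the $X_b$ are independent and centered with $\E X_b^2\le v/N$, then symmetrization and the maximal inequality for subgaussian variables give
\begin{equation}\label{eq:max}
\E\max_\sigma|H_X(\sigma)|\le2\sqrt{2\log 2^{N+1}}\;\E\Big(\sum_bX_b^2\Big)^{1/2}\le2\sqrt v\,N\,.
\end{equation}

\bigskip
We shall control the energy carried by one site by comparing it with the energy of the bulk $V=\{3,\dots,N\}$. Let $n=N-2\ge N/2$ and
$$m=m(\sigma,\sigma')=\#\{k\in V:\ \sigma_1\sigma_k\ne\sigma'_1\sigma'_k\}\,.$$
We have $\sigma_b\neq\sigma'_b$ for exactly $m$ bonds joining $1$ to $V$, and for exactly $m(n-m)$ bonds inside $V$. The second number does not control the first when $m$ is close to $n$, and so we localize the Gibbs weights.

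Call $\sigma$ and $\sigma'$ \emph{neighbours}, and write $\sigma\sim\sigma'$, if $m(\sigma,\sigma')\le2n/3$. Given a non-empty set $S\subset\Sigma$ and an energy $\Hc:S\to\R$, put for $\sigma,\sigma'\in S$
$$\pi_\sigma(\sigma')=\frac{\un_{\{\sigma'\sim\sigma\}}\,e^{\beta\Hc(\sigma')}}{\sum_{\tau\in S,\,\tau\sim\sigma}e^{\beta\Hc(\tau)}}\,,\qquad p_\sigma=\pi_\sigma(\sigma)\,.$$

\begin{lem}\label{lem:weights}
The number $p_\sigma$ is at least the Gibbs weight of $\sigma$, and $\sum_{\sigma\in S}p_\sigma\le2$.
\end{lem}

\begin{proof}
The first claim is clear. For the second we use the random ordering argument behind the Caro--Wei bound (see \cite{AS}). Each site contributes $0$ or $2$ to the sum of the three distances $m$ between three configurations. This sum is thus at most $2n$, and two of the three configurations are neighbours.

Give each $\sigma\in S$ an independent exponential clock of rate $e^{\beta\Hc(\sigma)}$. Then $p_\sigma$ is the probability that $\sigma$ rings first among its neighbours. Two distinct configurations with this property cannot be neighbours, so there are at most two of them.
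\end{proof}

Our first use of these weights is a moment bound for a Gaussian local field.

\begin{lem}\label{lem:field}
Let $(u_k)_{k\in V}$ and $(w_b)_{b\subset V}$ be independent standard Gaussian variables, and
$$y(\sigma)=\frac1{\sqrt n}\sum_{k\in V}u_k\sigma_1\sigma_k\,,\qquad z(\sigma)=\sum_{b\subset V}w_b\sigma_b\,.$$
For any non-empty $S\subset\Sigma$, any $a:S\to\R$ and any $\beta,\rho>0$, the Gibbs measure on $S$ with energy $\Hc=a+\rho(\sqrt{2n}\,y+z)$ satisfies $\E\gibbs{y^4}\le C$.
\end{lem}

\begin{proof}
Fix $\sigma\in S$, $\lambda=\pm2$ and $\mu=9n^{-3/2}$. The variable $\lambda y(\sigma)-\mu z(\sigma)$ has variance $4+\mu^2\binom n2\le25$. Tilting the law of $(u,w)$ by its exponential amounts to a translation. This translation adds $\lambda(1-2m/n)$ to $y(\sigma')$ and $-\mu\big(\binom n2-2m(n-m)\big)$ to $z(\sigma')$, where $m=m(\sigma,\sigma')$. For $\sigma'\sim\sigma$, it therefore adds to $\Hc(\sigma')-\Hc(\sigma)$ the quantity
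$$2\rho m\Big(\mu(n-m)-\lambda\sqrt{2/n}\Big)\ge2\rho m\,\frac{3-2\sqrt2}{\sqrt n}\ge0\,.$$
Hence it can only decrease $p_\sigma$, and $\E[p_\sigma e^{\lambda y(\sigma)-\mu z(\sigma)}]\le e^{25/2}\,\E p_\sigma$. Summing over $\sigma$ and using Lemma~\ref{lem:weights}, we get $\E\gibbs{e^{\pm2y-\mu z}}\le C$. On the other hand,
$$\E\gibbs{e^{\mu z}}\le\Big(\sum_{\sigma}\E e^{n\mu z(\sigma)}\Big)^{1/n}\le\big(2^Ne^{81n/4}\big)^{1/n}\le C\,.$$
The Cauchy--Schwarz inequality gives $\E\gibbs{e^{\pm y}}\le C$, and the lemma follows.
\end{proof}

The same weights show that the gap is spread out, in a general environment.

\begin{lem}\label{lem:gap}
If $\beta\,\eps(J)\le1/4$, then $\PP(D_b(J)\in I)\le C|I|$ for every bond $b$ and every interval $I$ of length $|I|\ge1/\beta$.
\end{lem}

\begin{proof}
We may assume that the bond is $\{1,2\}$. Replace $J_{12}$ by a constant $x$. We shall prove that, uniformly in $x$,
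\begin{equation}\label{eq:susc}
\E\,\partial_{12}^2f\le C\,.
\end{equation}
By \eqref{eq:der}, $\partial_{12}^2f\ge\beta/2$ when $|D_{12}+2x|\le1/\beta$. So \eqref{eq:susc} gives the lemma for intervals of length $2/\beta$, and then for all $I$ by covering.

\medskip
\emph{Step 1: reduction to bounded couplings.}
Call a bond $b$ \emph{frozen} if $b=\{1,2\}$ or $|J_b|>1/\beta$, and \emph{free} otherwise. Write $\eps=\eps(J)$. Since $1/N\le\eps^2$, we have $\beta\le\sqrt N$ and, for $b\ne\{1,2\}$,
\begin{equation}\label{eq:tails}
\PP(|J_b|>1/\beta)\le\frac{\beta^3\eps}N\le\frac1{64}\,,\qquad
\E\big[J_b^2\un_{\{|J_b|>1/\beta\}}\big]\le\frac{\beta\eps}N\le\frac1{4N}\,.
\end{equation}
By Hoeffding's inequality, outside an event of probability $Ce^{-cN}$, every site belongs to at most $n/6$ frozen bonds. The exceptional event contributes at most $C\sqrt Ne^{-cN}\le C$ to \eqref{eq:susc}.

From now on we condition on the set of frozen bonds and on their couplings, and we assume that every site belongs to at most $n/6$ of them. The free couplings remain independent. By \eqref{eq:tails} and the Cauchy--Schwarz inequality, $(\E[J_b\un_{\{|J_b|\le1/\beta\}}])^2\le1/(256N)$, and it follows that their conditional variances lie in $[1/(2N),2/N]$. Let $X_b$ be the conditionally centered coupling if $b$ is free, and let $X_b=0$ otherwise. After absorbing the frozen couplings and the conditional means into $a$, the energy is $\Hc=H_X+a$ on $S=\Sigma$.

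Let $b$ be free and $W=\pm X_b$. The variable $W$ takes its values in an interval of length $2/\beta$. If $|\phi''|\le2\beta\phi'$, then $\phi'$ varies by a factor at most $e^4$ on this interval. With $W'$ an independent copy of $W$, we have $\E[W\phi(W)]=\frac12\E[(W-W')(\phi(W)-\phi(W'))]$, whence
\begin{equation}\label{eq:two}
\frac cN\,\E\phi'(W)\le\E[W\phi(W)]\le\frac CN\,\E\phi'(W)\,.
\end{equation}

\emph{Step 2: the energy of one site.}
For $i=1,2$ put $\ell_i(\sigma)=\sum_{k\in V}X_{ik}\sigma_i\sigma_k$. We claim that $\E\gibbs{\ell_i}\le C$. By symmetry we take $i=1$.

As a function of $t=\sigma_bX_b$, the weight $p_\sigma$ has the form $\phi(t)=(A+Be^{-2\beta t})^{-1}$ with $A\ge1$ and $B\ge0$. With $q=\pi_\sigma(\{\sigma':\sigma'_b\ne\sigma_b\})$ we find
$$\phi'=2\beta\,p_\sigma\,q\ge0\,,\qquad \phi''=2\beta(2q-1)\phi'\,.$$
So \eqref{eq:two} applies, conditionally on the other couplings. Let
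$$\chi=\beta\,\E\sum_{\sigma,\sigma'}p_\sigma\,\pi_\sigma(\sigma')\,m(\sigma,\sigma')\,.$$
Summing the upper bound in \eqref{eq:two} over $\sigma$ and over the free bonds joining $1$ to $V$ gives
\begin{equation}\label{eq:row}
\E\sum_\sigma p_\sigma\ell_1(\sigma)\le C\chi/N\,.
\end{equation}
If $\sigma'\sim\sigma$, each of the $m$ sites counted by $m(\sigma,\sigma')$ is joined by at least $n/3-n/6$ free bonds to the remaining $n-m$ sites of $V$. Thus $\sigma'_b\ne\sigma_b$ for at least $mn/6$ free bonds inside $V$. We sum the lower bound in \eqref{eq:two} over $\sigma$ and over the free bonds inside $V$. By Lemma~\ref{lem:weights} and \eqref{eq:max},
$$c\chi\le\E\sum_\sigma p_\sigma\sum_{b\subset V}X_b\sigma_b\le2\,\E\max_\sigma\Big|\sum_{b\subset V}X_b\sigma_b\Big|\le CN\,.$$
The right side of \eqref{eq:row} is therefore at most $C$.

Now $p_\sigma$ is a non-decreasing function of the independent variables $(\sigma_bX_b)_b$, while the negative part $\ell_1(\sigma)^-$ is a non-increasing function of them. By Harris' inequality two such functions are negatively correlated, so
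$$\E[p_\sigma\ell_1(\sigma)^-]\le\E p_\sigma\;\E\ell_1(\sigma)^-\le\sqrt2\,\E p_\sigma\,.$$
Using Lemma~\ref{lem:weights} again, we obtain the claim:
$$\E\gibbs{\ell_1}\le\E\sum_\sigma p_\sigma\ell_1(\sigma)^+\le\E\sum_\sigma p_\sigma\ell_1(\sigma)+2\sqrt2\le C\,.$$

\emph{Step 3: from sites to the bond.}
The quantity $\partial_b^2f/(2\beta)$ is the probability that two independent Gibbs samples give different values to $\sigma_b$. Since $\sigma_1\sigma_2=(\sigma_1\sigma_k)(\sigma_2\sigma_k)$, we have
$$\partial_{12}^2f\le\partial_{1k}^2f+\partial_{2k}^2f\qquad(k\in V)\,.$$
For at least $2n/3$ sites $k\in V$, the bonds $\{1,k\}$ and $\{2,k\}$ are both free. By \eqref{eq:der} we may apply \eqref{eq:two} to $\phi=\partial_bf$, which yields
$$C\ge\E\gibbs{\ell_1+\ell_2}\ge\frac cN\sum_{i=1,2}\ \sum_{k\in V:\,\{i,k\}\text{ free}}\E\,\partial_{ik}^2f\ge\frac cN\cdot\frac{2n}3\;\E\,\partial_{12}^2f\,.$$
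This proves \eqref{eq:susc}.
\end{proof}

Next comes the integration by parts that removes one power of $\beta$. It is a weighted, positive temperature relative of the anti-concentration bounds for maxima of Gaussian vectors (see \cite{CCK}).

\begin{lem}\label{lem:ipp}
Let $u$ be a standard Gaussian vector in $\R^n$, let $(t(\sigma))_{\sigma\in S}$ be unit vectors, and let $r>0$. Put
$$F(u)=\frac1\beta\log\sum_{\sigma\in S}e^{\beta(a(\sigma)+r\,u\cdot t(\sigma))}\,,\qquad U=1+|u\cdot\gibbs t|\,.$$
Let $\psi,\omega:\R\to\R$ be bounded $C^1$ functions such that $|\psi|\le\omega$, $|\psi'|\le\beta\omega$ and $|\omega'|\le\omega/r$. Then
$$|\E\psi'(F)|\le\frac3r\,\E[\omega(F)U]\,.$$
\end{lem}

\begin{proof}
We have $\nabla F=r\gibbs t$ and $\Delta F=\beta(r^2-|\nabla F|^2)\ge0$. For $\phi=\psi$ or $\phi=\omega$, Gaussian integration by parts gives
$$\E[\phi(F)\,u\cdot\nabla F]=\E[\phi'(F)|\nabla F|^2]+\E[\phi(F)\Delta F]\,.$$
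With $\phi=\omega$ we get $\E[\omega(F)\Delta F]\le r\,\E[\omega(F)U]$. With $\phi=\psi$ we get
$$r^2\,\E\psi'(F)=\E[\psi(F)\,u\cdot\nabla F]-\E[\psi(F)\Delta F]+\frac1\beta\,\E[\psi'(F)\Delta F]\,,$$
and each of the three terms is at most $r\,\E[\omega(F)U]$ in absolute value.
\end{proof}

We can now estimate the averaged third derivative along the interpolation
$$J^s=\sqrt{1-s}\,J+\sqrt s\,G\,,\qquad 0\le s\le1\,.$$
Let $\phi_{b,s}(x)=\E\tanh\big(\beta(x+D_b(J^s)/2)\big)$. This is the mean of $\partial_bf(J^s)$ when the coupling of $b$ is set to $x$.

\begin{lem}\label{lem:third}
If $\beta\,\eps(J)\le1/44$ and $\beta^{-2}\le s\le1$, then $\|\phi_{b,s}''\|_\infty\le Cs^{-3/4}$.
\end{lem}

\begin{proof}
Take $b=\{1,2\}$. Put $r=\sqrt{2sn/N}$, so that $r\ge\sqrt s\ge1/\beta$, and
$$t(\sigma)=\Big(\frac{\sigma_1\sigma_k}{\sqrt n}\Big)_{k\in V}\,,\qquad u^\pm=\sqrt{N/2}\;(G_{1k}\pm G_{2k})_{k\in V}\,.$$
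The vectors $u^+$ and $u^-$ are standard Gaussian. They are independent of each other and of the $\sigma$-field $\mathcal F$ generated by $J$ and by the couplings of $G$ inside $V$. On the sector $\sigma_1\sigma_2=\pm1$,
$$\sqrt s\sum_{k\in V}(G_{1k}\sigma_1+G_{2k}\sigma_2)\sigma_k=r\,u^\pm\cdot t(\sigma)\,.$$
Given $\mathcal F$, the sector free energies $F_+=F_+(u^+)$ and $F_-=F_-(u^-)$ of $J^s$ are thus independent, and each has the form considered in Lemma~\ref{lem:ipp}. Let $U_\pm$ be the corresponding variables $U$. Lemma~\ref{lem:field}, applied conditionally on $J$ to each sector with $\rho=\sqrt{s/N}$, shows that
\begin{equation}\label{eq:U}
\E U_\pm^4\le C\,.
\end{equation}

Fix $x$, and let $Y=F_+-F_-+2x$ and $T_\lambda(v)=\tanh(\lambda v/2)$. Then $\phi_{b,s}''(x)=4\,\E T_\beta''(Y)$. Define
$$\psi=T_\beta-T_{1/r}\,,\qquad \omega(v)=\frac2{\cosh(v/r)}\,.$$
We have $|\psi|\le1-|T_{1/r}|$, $T_\lambda'(v)=\lambda/(1+\cosh\lambda v)$ and $T_\lambda''=-\lambda T_\lambda T_\lambda'$. Since $1/r\le\beta$, it follows that
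$$|\psi^{(j)}|\le\beta^j\omega\quad(j=0,1,2)\,,\qquad |T_{1/r}''|\le\omega/r^2\,,\qquad|\omega'|\le\omega/r\,.$$

Write $\E_\pm$ for integration in $u^\pm$ alone, and set
$$\Psi(v)=\E_-\psi'(v-F_-+2x)\,,\qquad\Omega(v)=\frac3r\,\E_-[\omega(v-F_-+2x)\,U_-]\,.$$
We apply Lemma~\ref{lem:ipp} to $F_-$ with the weight $\omega(v-\cdot+2x)$, first for the function $\psi(v-\cdot+2x)$ and then for $\beta^{-1}\psi'(v-\cdot+2x)$. This gives $|\Psi|\le\Omega$ and $|\Psi'|\le\beta\Omega$. Moreover $\Omega$ is bounded and $|\Omega'|\le\Omega/r$. We may therefore apply Lemma~\ref{lem:ipp} to $F_+$ with the pair $(\Psi,\Omega)$:
$$|\E_+\E_-\psi''(Y)|=|\E_+\Psi'(F_+)|\le\frac9{r^2}\,\E_+\E_-[\omega(Y)U_+U_-]\,.$$
We add the contribution of $T_{1/r}''$ and integrate. H\"older's inequality and \eqref{eq:U} give
$$|\phi_{b,s}''(x)|\le\frac{40}{r^2}\,\E[\omega(Y)U_+U_-]\le\frac C{r^2}\,\big(\E\,\omega(Y)^2\big)^{1/2}\,.$$

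For every bond, the $L^3$ norm of the Gaussian coupling is at most $1.2\,N^{-1/2}$. Hence $\eps(J^s)\le2.2^3\,\eps(J)\le11\,\eps(J)$, and Lemma~\ref{lem:gap} applies to $J^s$. Cutting $\R$ into intervals of length $r\ge1/\beta$, we get $\E\,\omega(Y)^2\le Cr$. Therefore $|\phi_{b,s}''(x)|\le Cr^{-3/2}\le Cs^{-3/4}$.
\end{proof}

Without Lemma~\ref{lem:gap} the bound would be $C/s$, and a logarithm would be lost below. Such a use of anti-concentration is familiar from proofs of the Berry--Esseen theorem by Stein's method, for instance \cite{Bol}.

\begin{prop}\label{pro:main}
Let $a:\Sigma\to\R\cup\{-\infty\}$ be not identically $-\infty$, and let $0<\beta\le\infty$. For every environment $J$,
$$|\E f_\beta(J)-\E f_\beta(G)|\le CN\,L(J)\le CN\,\eps(J)\,.$$
\end{prop}

\begin{proof}
For any two families of couplings,
\begin{equation}\label{eq:lip}
|f_\beta(J)-f_\beta(J')|\le\max_\sigma|H_{J-J'}(\sigma)|\,.
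\end{equation}
By dominated convergence we may thus assume that $a$ is finite. We first prove the bound $CN\eps$, where $\eps=\eps(J)<\infty$. Let $\beta_0=1/(44\eps)$.

Suppose that $\beta\le\beta_0$. The function $\varphi(s)=\E f(J^s)$ is continuous on $[0,1]$. Since $D_b(J^s)$ is independent of $(J_b,G_b)$, for $0<s<1$ we have
$$\varphi'(s)=\frac12\sum_b\E\Big[\Big(\frac{G_b}{\sqrt s}-\frac{J_b}{\sqrt{1-s}}\Big)\phi_{b,s}(J_b^s)\Big]\,.$$
Lemma 3 of \cite{CH} states that, for a centered variable $X$ and a $C^2$ function $\phi$,
$$\big|\E[X\phi(X)]-\E X^2\,\E\phi'(X)\big|\le\tfrac32\,\|\phi''\|_\infty\,\E|X|^3\,.$$
We use this for $J_b$, and exact integration by parts for $G_b$. The two terms $N^{-1}\E\phi_{b,s}'(J_b^s)$ cancel, leaving
$$|\varphi'(s)|\le\frac{3\eps}{4N}\sum_b\|\phi_{b,s}''\|_\infty\,.$$
The norm is at most $2\beta^2$ for $s<\beta^{-2}$, by \eqref{eq:der}, and at most $Cs^{-3/4}$ for $s\ge\beta^{-2}$, by Lemma~\ref{lem:third}. Its integral over $[0,1]$ is therefore at most $C$, and $|\varphi(1)-\varphi(0)|\le CN\eps$.

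If $\beta_0<\beta\le\infty$, then $f_\beta$ and $f_{\beta_0}$ both lie between $f_\infty$ and $f_\infty+N\log2/\beta_0$. They differ by at most $44N\eps$, so the bound at $\beta_0$ implies the bound at $\beta$.

It remains to replace $\eps$ by $L=L(J)$. If $L>1/4$, the result follows from \eqref{eq:lip} and \eqref{eq:max}. Otherwise let
$$K_b=J_b\un_{\{|J_b|\le1\}}-\E[J_b\un_{\{|J_b|\le1\}}]\,,\qquad v_b=N\,\E K_b^2\,,\qquad J_b'=K_b/\sqrt{v_b}\,.$$
From the definition of $L$,
$$\E|J_b-K_b|\le2L/N\,,\qquad1-2L\le v_b\le1\,,\qquad\E|K_b|^3\le8L/N\,.$$
So $J'$ is an environment with $\eps(J')\le CL$, and $J_b'-K_b$ has variance at most $4L^2/N$. By \eqref{eq:lip} and \eqref{eq:max},
$$|\E f_\beta(J)-\E f_\beta(J')|\le\sum_b\E|J_b-K_b|+\E\max_\sigma|H_{J'-K}(\sigma)|\le5NL\,.$$
We conclude by applying the first part of the proof to $J'$.
\end{proof}

\section{Application to the Sherrington--Kirkpatrick model}

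For $i<j$ put $J_{ij}=(\xi_{ij}+\xi_{ji})/\sqrt{2N}$. This is an environment in the sense of the previous section, and it is Gaussian when $\xi=g$. Since $|J_{ij}|\le\sqrt{2/N}\max(|\xi_{ij}|,|\xi_{ji}|)$, we have $L(J)\le2^{5/2}L_N(\xi)$. Moreover
$$H_N(\sigma,\xi)=\sqrt{2N}\,H_J(\sigma)+\sum_i\xi_{ii}\,,$$
where the last sum is centered and does not depend on $\sigma$.

\subsection*{The free energy: Theorem \ref{thm:free}}

With $\beta'=\sqrt2\,\beta$ and $a(\sigma)=(h/\beta')\sum_i\sigma_i$ we have
$$\alpha_N(\beta,\xi)=\frac{\beta'}N\,\E f_{\beta'}(J)-\log2\,.$$
The first estimate is now Proposition~\ref{pro:main}. The second follows from the first when $\beta\ge1$, and from \eqref{eq:CH} when $\beta\le1$. \qed

\subsection*{The ground state: Theorem \ref{thm:ground}}

Take $a=0$ and $\beta=\infty$ in Proposition~\ref{pro:main}, and use $e_N(\xi)=\sqrt2\,N^{-1}\E f_\infty(J)$. \qed

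\subsection*{Optimality: Theorem \ref{thm:sharp}}

We lower the free energy by moving a small part of the variance to rare large couplings. Let $\xi$ be symmetric and satisfy \eqref{ass}. For $0<\delta<1$ and $K\ge1$, put $\xi'=\sqrt{1-\delta}\,\xi+\zeta$. Here $\zeta$ is independent of $\xi$, takes each of the values $\pm K\sqrt N$ with probability $\delta/(2K^2N)$, and vanishes otherwise. Then $\xi'$ is symmetric and satisfies \eqref{ass}, and
$$\E|\zeta|=\frac\delta{K\sqrt N}\,,\qquad\E|\zeta|^3=\delta K\sqrt N\,.$$
As $h=0$, the function $\beta\mapsto\alpha_N(\beta,\xi)$ is convex, non-negative and zero at the origin. Hence
\begin{equation}\label{eq:spike}
\alpha_N(\beta,\xi')\le\alpha_N(\beta\sqrt{1-\delta},\xi)+\frac{\beta\delta}K\le\Big(1-\frac\delta2\Big)\alpha_N(\beta,\xi)+\frac{\beta\delta}K\,.
\end{equation}

We also need a lower bound in the Gaussian case. Let $\kappa=\min(\beta,\beta^2)$, and let $I$ be a set of $\lceil N/2\rceil$ sites. By Jensen's inequality, $\alpha_N(\beta,g)$ can only decrease if we keep only the couplings between $I$ and its complement. We then sum over the spins outside $I$, and apply Jensen's inequality to the average over the spins in $I$. This gives
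\begin{equation}\label{eq:low}
\alpha_N(\beta,g)\ge\tfrac13\,\E\log\cosh(\beta g_{11})\ge c_0\kappa
\end{equation}
for a universal $c_0\in(0,1]$. Choose $K=8/(c_0\min(1,\beta))$. By \eqref{eq:spike},
\begin{equation}\label{eq:drop}
\alpha_N(\beta,\xi)\ge\frac{c_0\kappa}2\quad\Longrightarrow\quad\alpha_N(\beta,\xi)-\alpha_N(\beta,\xi')\ge\frac{c_0\kappa\delta}8\,.
\end{equation}
Dividing \eqref{eq:spike} and \eqref{eq:low} by $\beta$ and letting $\beta\to\infty$, we see that \eqref{eq:low} and \eqref{eq:drop} also hold for $e_N$, with $\kappa=1$ and $K=8/c_0$. The following arguments thus cover the ground state as well.

For (i), take $\xi=g$ and $\delta=\gamma/(55K\sqrt N)$. Conditioning on $\zeta$, we find
$$\E|\xi'|^3\le\E|g_{11}|^3+\frac\delta{K^2N}\,\E\big(|g_{11}|+K\sqrt N\big)^3\le1.6+11\,\delta K\sqrt N\le\gamma\,.$$
The claim follows from \eqref{eq:low} and \eqref{eq:drop}, because $\kappa\min(1,\beta)=\min(\beta,\beta^3)$.

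For (ii), consider the symmetric laws with variance one and a finite third moment. They form a complete space for the Wasserstein distance $W_3$, and each $\alpha_N(\beta,\cdot)$ is continuous on it. Suppose that (ii) fails. By Baire's theorem there are a constant $M$ and a ball on which
$$|\alpha_N(\beta,\cdot)-\alpha_N(\beta,g)|\le M\eta_N/\sqrt N\qquad\text{for all }N\,.$$
Let $\xi$ be the center of the ball, and take $\delta=\theta/(K\sqrt N)$. Then $W_3(\xi,\xi')\le\delta\|\xi\|_3+\theta^{1/3}$. If $\theta>0$ is fixed and small enough, $\xi'$ lies in the ball for all large $N$. By Theorem~\ref{thm:free} (or Theorem~\ref{thm:ground}) and \eqref{eq:low}, the hypothesis of \eqref{eq:drop} also holds for large $N$. We obtain $c_0\kappa\theta/(8K)\le2M\eta_N$, which contradicts $\eta_N\to0$. \qed

\section{Further consequences and remarks}\label{sec:ext}

\subsection{Extremal cuts of sparse random graphs}

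Consider the Erd\H{o}s--R\'enyi graph on $N$ vertices with edge probability $p=d/N$. Let $\mathrm{MaxCut}$, $\mathrm{MaxBis}$ and $\mathrm{MinBis}$ be the sizes of its maximum cut, maximum bisection and minimum bisection. Let $\mathsf P_*=\lim_N e_N(g)/\sqrt2$ be Parisi's constant. Dembo, Montanari and Sen \cite{DMS} proved the following expansions with an error $o(\sqrt d)$ in place of $C$. Their argument gives $O(d^{1/3})$.

\begin{cor}
For every $d>0$, as $N\to\infty$ through even values,
\begin{align*}
\limsup_N\Big|\frac{\E\,\mathrm{MaxCut}}N-\frac d4-\mathsf P_*\sqrt{\frac d4}\,\Big|&\le C\,,\\
\limsup_N\Big|\frac{\E\,\mathrm{MinBis}}N-\frac d4+\mathsf P_*\sqrt{\frac d4}\,\Big|&\le C\,.
\end{align*}
The first estimate also holds for $\mathrm{MaxBis}$.
\end{cor}

\begin{proof}
Let $A_b$ be the edge indicators, $v=Np(1-p)$ and $J_b=(p-A_b)/\sqrt v$. Then $J$ is an environment with $\eps(J)\le v^{-1/2}$. With $M(\sigma)=\sum_i\sigma_i$, the cut defined by $\sigma$ has size
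$$\frac12\sum_bA_b+\frac{\sqrt v}2\Big(H_J(\sigma)-\frac p{2\sqrt v}\big(M(\sigma)^2-N\big)\Big)\,.$$
The first term has mean $d(N-1)/4$. We apply Proposition~\ref{pro:main} to the second term with $\beta=\infty$. For bisections we set $a=-\infty$ outside $\{M=0\}$, and for the minimum we use $-J$. In each of the three problems, replacing $J$ by $G$ changes the expected optimum by at most $CN\sqrt v\,\eps(J)\le CN$.

Up to $O(\sqrt d)$, and up to sign for the minimum, the expected optimum of the Gaussian bracket lies between $\E\max_{M=0}H_G$ and $\E\max H_G=N\mathsf P_*+o(N)$. These two quantities differ by $o(N)$, as shown in \cite{DMS}. Here is a short argument. By sign symmetry of $G$, the pair of maximizers $\pm\sigma^*$ of $H_G$ is uniformly distributed, so $\E M(\sigma^*)^2=N$. We reach $\{M=0\}$ by flipping $|M(\sigma^*)|/2$ spins. This changes $H_G$ by at most $\|G\|\sqrt{2N|M(\sigma^*)|}$, where $\|G\|$ is the operator norm of the symmetric matrix of couplings. Since $\E\|G\|^2\le C$, the mean change is $O(N^{3/4})$. As $v\to d$, the corollary follows.
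\end{proof}

\subsection{Distance to Parisi's formula}

In a recent preprint, Aronow and Lopatto \cite[Theorems 1.1 and 1.2]{AL} show that for $h=0$ the Gaussian model satisfies $|\alpha_N(\beta,g)-\alpha_\infty(\beta)|\le C\beta/\sqrt N$ and $|e_N(g)-\sqrt2\,\mathsf P_*|\le C/\sqrt N$. We have not used these estimates. Combined with Theorems~\ref{thm:free} and~\ref{thm:ground}, they carry over to every environment with a third moment:
$$|\alpha_N(\beta,\xi)-\alpha_\infty(\beta)|\le C\,\E|\xi|^3\frac\beta{\sqrt N}\,,\qquad|e_N(\xi)-\sqrt2\,\mathsf P_*|\le C\,\frac{\E|\xi|^3}{\sqrt N}\,.$$

\subsection{Environments with more moments}

Theorem~\ref{thm:sharp} concerns the class of all laws with a third moment, and a particular law can do better. When $\E\xi^3=0$ and $\E\xi^4<\infty$, the error at fixed temperature is $O(\beta^4/N)$ \cite{CH}. For the ground state in such an environment, Bernoulli for instance, Theorem~\ref{thm:ground} improves $N^{-1/4}$ to $N^{-1/2}$, but we do not know the exact order.

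\end{document}
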